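\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\Bez}{\operatorname{Bez}}
\newcommand{\Ori}{\operatorname{Or}}

\title{The B\'ezout bound for Laman graphs on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Laman graph with general edge lengths has finitely many realizations on the sphere. Their number is at most a multihomogeneous B\'ezout number, which counts orientations of the graph. We give a combinatorial condition that is necessary and sufficient for equality, and deduce that planarity does not imply equality. For a plane quadrangulation with one diagonal added, we show that real realizations alone attain the bound. This yields graphs on $n$ vertices with $\Omega(3.079^n)$ real realizations on the sphere, exponentially more than any Laman graph has in the plane, even over the complex numbers.
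\end{abstract}
\maketitle

\section*{Introduction}

Suppose that each edge of a graph carries a length, and that we want to place the vertices on the unit sphere so that adjacent vertices are at the prescribed distances. Take for instance two triangles with a common edge, and give length $\pi/2$ to the four other edges. Once the common edge is drawn on the equator, each of the two remaining vertices can go to either pole. There are therefore four realizations up to rotation, which is also the number that B\'ezout's theorem predicts. For larger graphs the prediction is only an upper bound, because solutions may lie at infinity, and the finite solutions need not be real. We study the following problem:
\begin{quote}
\emph{Characterize the graphs whose number of realizations on the sphere equals the B\'ezout bound.}
\end{quote}
We also ask when real realizations suffice to reach the bound, and whether the sphere allows exponentially more realizations than the plane.

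\subsection*{Historical notes}
Pollaczek-Geiringer \cite{PG27} and Laman \cite{Lam70} described by an edge count the graphs that are minimally rigid in the plane. The same graphs are minimally rigid on the sphere. Borcea and Streinu \cite{BS04} raised the question of how many realizations such a graph on $n$ vertices can have, and proved the upper bound $O(4^n)$ in the plane. Recursive formulas for the number of complex realizations of a given graph are known in the plane \cite{CGG18} and on the sphere \cite{GGS20}. Dewar and Grasegger \cite{DG24} proved that the spherical number is never smaller than the Euclidean one.

\subsection*{The bound of Bartzos, Emiris and Schicho}
If one edge is fixed and the unknowns are grouped by vertices, the B\'ezout number of the equations is $2^{n-2}$ times the number of orientations in which every free vertex has outdegree two. This bound is due to Bartzos, Emiris and Schicho \cite{BES20}. They investigated its exactness through Bernstein's second theorem \cite{Ber75}, which leads to a family of polynomial systems that have to be tested for solvability. Their computations suggested that the bound is tight on the sphere for planar graphs.

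\subsection*{State of the art}
Estimates for the number of orientations have lowered the general upper bound to $O(3.78^n)$ \cite{BEV22} and then to $O(3.47^n)$ \cite{BET23}. The published lower bounds known to us come from gluing copies of small graphs found by computer. For real realizations on the sphere, Bartzos, Emiris, Legersk\'y and Tsigaridas \cite{BELT21} obtained $\Omega(2.519^n)$. For complex realizations the bases are somewhat larger but still below $3$, see \cite{Gra25}. These bounds do not decide whether the sphere and the plane have the same growth rate.

\subsection*{Our contribution}
Theorem~\ref{thm:criterion} solves the problem stated above for all Laman graphs. The bound is attained if and only if no quotient of a certain kind can be oriented with small outdegrees. In particular, there is a $3$-connected planar graph for which the bound is not attained, whichever edge is fixed.

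Theorem~\ref{thm:formula} treats plane quadrangulations with one added diagonal. For these graphs the real count, the complex count and the B\'ezout number all equal $2^{n-2}\beta(\Gamma)$, where $\beta(\Gamma)$ is Crapo's invariant of an associated graph. In the proof we let the edges of the quadrangulation tend to right angles. The equations then split into $2^{n-2}$ smaller systems, and we make all solutions of all these systems real at once.

Theorem~\ref{thm:growth} gives graphs with $(16/(3\sqrt3))^{n-o(n)}$ real realizations on the sphere, where $16/(3\sqrt3)=3.0792\ldots$ An elementary estimate in the plane then shows that the two growth rates differ. We do not determine the exact growth rate on the sphere.

\subsection*{Structure of the paper}
Section~\ref{sec:sphere} sets up the equations and relates exactness to solutions at infinity. Section~\ref{sec:obstructions} proves the combinatorial criterion. These two sections use basic intersection theory. Section~\ref{sec:critical} counts real critical points by deletion and contraction, and Section~\ref{sec:formula} turns them into realizations; here the main tool is the implicit function theorem. Section~\ref{sec:asymptotic} contains the asymptotic results. A lattice estimate needed there is proved in the appendix.

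\section{Laman graphs on the sphere}
\label{sec:sphere}

For $p,q\in\C^3$ we write $p\cdot q=p_1q_1+p_2q_2+p_3q_3$, and we set $S=\{p\in\C^3: p\cdot p=1\}$. A \emph{general} point of a vector space is one outside a suitable proper algebraic subset.

\begin{definition}
A \emph{Laman graph} is a simple graph $G=(V,E)$ with $n\geq3$ vertices and $2n-3$ edges, in which every subgraph with $n'\geq2$ vertices has at most $2n'-3$ edges. A \emph{realization} of a labeling $\lambda\in\C^E$ is a family $(p_v)_{v\in V}$ of points of $S$ such that $p_u\cdot p_v=\lambda_{uv}$ for all $uv\in E$.
\end{definition}

For real points, $\lambda_{uv}$ is the cosine of the spherical distance. Throughout, we choose a \emph{root} edge $\bar e=ab$ and put $V'=V\setminus\{a,b\}$ and $E'=E\setminus\{\bar e\}$.

If $\lambda_{\bar e}\neq\pm1$, then $\mathrm{SO}_3(\C)$ acts simply transitively on the possible pairs $(p_a,p_b)$. The same holds over $\R$ if $-1<\lambda_{\bar e}<1$. Counting realizations up to rotation therefore amounts to fixing $p_a$ and $p_b$ and counting the points in a fiber of a map $S^{V'}\to\C^{E'}$. Both varieties are smooth of dimension $2n-4$. Hence a general fiber consists of finitely many \emph{simple} solutions, that is, solutions at which the Jacobian matrix is invertible.

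\begin{definition}
We denote by $\Sph(G)$ the number of realizations of a general labeling, up to rotation. We denote by $\Sph_\R(G)$ the largest $N$ such that all labelings in some nonempty open subset of $\R^E$ have at least $N$ real realizations, up to rotation.
\end{definition}

A nonempty open subset of $\R^E$ contains general labelings, so $\Sph_\R(G)\leq\Sph(G)$.

\begin{definition}
An orientation of $E'$ is \emph{admissible} if $a$ and $b$ have outdegree $0$ and all other vertices have outdegree $2$. We write $\Ori(G,\bar e)$ for the number of admissible orientations and set
\[
 \Bez(G,\bar e)=2^{n-2}\Ori(G,\bar e).
\]
\end{definition}

\begin{remark}
\label{rem:hall}
Suppose that the vertices of a graph have nonnegative integer capacities. By Hall's theorem, there is an orientation with every outdegree at most the capacity if and only if, for every set $D$ of edges, the vertices incident to $D$ have total capacity at least $|D|$; see \cite{Hak65}.

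If $D\subseteq E'$ is incident to $j$ vertices of $V'$, then the Laman condition for $D\cup\{\bar e\}$ gives $|D|\leq2j$. Since $|E'|=2|V'|$, it follows that $\Ori(G,\bar e)>0$.
\end{remark}

We compactify $S$ to the quadric $\overline S=\{(p:h)\in\p^3: p\cdot p=h^2\}$. Its part at infinity is the smooth conic $K=\overline S\cap\{h=0\}$. Fix a general value of $\lambda_{\bar e}$ and corresponding points $p_a,p_b$, and set $h_a=h_b=1$. On $X=\overline S^{V'}$ we consider the equations
\begin{equation}
\label{eq:homogeneous}
 p_u\cdot p_v-\lambda_{uv}h_uh_v=0\qquad(uv\in E').
\end{equation}
A solution is \emph{at infinity} if $h_v=0$ for some $v$.

The inequality in the next lemma is the bound of \cite{BES20}. The statement on equality is a version of Bernstein's second theorem.

\begin{lemma}
\label{lem:infinity}
We have $\Sph(G)\leq\Bez(G,\bar e)$. Equality holds if and only if \eqref{eq:homogeneous} has no solution at infinity for general $\lambda$.
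\end{lemma}

\begin{proof}
Let $H_v$ be the hyperplane class of the factor of $X$ indexed by $v$, and put $H_a=H_b=0$. On $\overline S$, the square of the hyperplane class has degree $2$ and its cube vanishes. Choosing one summand in each factor of $\prod_{uv\in E'}(H_u+H_v)$ is the same as choosing a tail for each edge. Thus this product has degree $\Bez(G,\bar e)$.

Let $\mathcal L$ be the vector space of systems consisting of one bilinear form in $(p_u,h_u)$ and $(p_v,h_v)$ for every $uv\in E'$. These forms have no base points on $X$. By Bertini's theorem, the systems in a dense Zariski open set $\mathcal U\subseteq\mathcal L$ have exactly $\Bez(G,\bar e)$ solutions.

Let $f\in\mathcal L$ be the system \eqref{eq:homogeneous} for a general $\lambda$. Its $\Sph(G)$ finite solutions are simple, so they persist in all nearby systems. This proves the inequality. If $f$ has no other solutions, then its equations meet transversally everywhere, and equality holds.

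Suppose that $f$ has a solution $q$ at infinity. The variety
\[
 I=\{(q',f')\in X\times\mathcal L: f'(q')=0\}
\]
is a vector bundle over $X$, so it is irreducible. The preimage of $\mathcal U$ in $I$ is nonempty by Remark~\ref{rem:hall}, and is therefore dense in the Euclidean topology. Hence there are systems in $\mathcal U$ arbitrarily close to $f$ that have a solution arbitrarily close to $q$. They also have a solution near each finite solution of $f$, so $\Bez(G,\bar e)\geq\Sph(G)+1$.
\end{proof}

\section{Quotients and obstructions}
\label{sec:obstructions}

Two distinct points of $K$ are never orthogonal, since otherwise they would span a line contained in $K$. Adjacent vertices at infinity must therefore coincide. A group of coinciding vertices behaves like a single vertex with one degree of freedom, which motivates the following construction.

\begin{definition}
A \emph{cluster family} is a nonempty family $\mathcal C$ of disjoint nonempty subsets of $V'$, called \emph{clusters}, such that no edge joins two different clusters. The vertices of the \emph{quotient} $G/\mathcal C$ are the clusters and the vertices of $G$ that lie in no cluster. Its edges are of two kinds:
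\begin{itemize}
\item the edges of $E'$ with no endpoint in a cluster;
\item one edge $vC$ for each cluster $C$ and each vertex $v\notin C$ that has a neighbor in $C$.
\end{itemize}
We give capacity $0$ to $a$ and $b$, capacity $1$ to the clusters, and capacity $2$ to the other vertices. The family $\mathcal C$ is an \emph{obstruction} if $G/\mathcal C$ has an orientation in which no outdegree exceeds the capacity.
\end{definition}

\begin{lemma}
\label{lem:sufficient}
If there is an obstruction, then \eqref{eq:homogeneous} has a solution at infinity for every $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be an obstruction, and let $F$ be the set of vertices of $V'$ in no cluster. Consider $Y=\overline S^F\times K^{\mathcal C}$, with coordinates $(p_v:h_v)$ and $t_C$. To an edge of the first kind we associate its equation \eqref{eq:homogeneous}. To an edge $vC$ we associate the equation $p_v\cdot t_C=0$. The equation of an edge with endpoints $i,j$ is then a section of a line bundle of class $H_i+H_j$, where $H_i$ again denotes a hyperplane class and $H_a=H_b=0$.

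Let $\kappa_i$ be the capacity of a vertex $i$ of the quotient. For $i\neq a,b$, this is the dimension of the corresponding factor of $Y$. Let $d_i\leq\kappa_i$ be the outdegrees in a suitable orientation, and expand
\[
 \prod_{ij}(H_i+H_j)\cdot\prod_{i\neq a,b}H_i^{\kappa_i-d_i},
\]
where $ij$ runs over the edges of $G/\mathcal C$. Every monomial has nonnegative degree, and the orientation contributes $\prod_{i\neq a,b}H_i^{\kappa_i}$, which has positive degree. The top Chern class of the direct sum of our line bundles is therefore nonzero, so the equations have a common zero in $Y$.

Now place all vertices of each cluster $C$ at $(t_C:0)$. The equations of the edges inside $C$ hold because $t_C\cdot t_C=0$. Those of the edges leaving $C$ reduce to $p_v\cdot t_C=0$. This gives a solution at infinity.
\end{proof}

\begin{lemma}
\label{lem:necessary}
If \eqref{eq:homogeneous} has a solution at infinity for a Zariski dense set of $\lambda\in\C^{E'}$, then there is an obstruction.
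\end{lemma}

\begin{proof}
Given a solution at infinity, group the vertices with $h_v=0$ according to their position on $K$. This produces a cluster family. There are only finitely many cluster families, so one of them, say $\mathcal C$, arises for a Zariski dense set of labelings. We check the condition of Remark~\ref{rem:hall} for $G/\mathcal C$.

Let $D=D_1\cup D_2$ be a set of edges of $G/\mathcal C$, split according to their kind. Let $F_D$ be the set of vertices of capacity $2$ incident to $D$, and let $\mathcal C_D$ be the set of clusters incident to $D$. Define $T\subseteq S^{F_D}\times K^{\mathcal C_D}$ by requiring that the points $t_C$ are distinct and that $p_v\cdot t_C=0$ for all $vC\in D_2$. By the choice of $\mathcal C$, the set $T$ is nonempty, and the products $p_u\cdot p_v$ map it onto a dense subset of $\C^{D_1}$. Hence $|D_1|\leq\dim T$.

We bound $\dim T$ by choosing the points $t_C$ first. If $D_2$ joins $C$ to $a$ or to $b$, then $t_C$ has at most two possible positions. It cannot join $C$ to both. Indeed, the vectors orthogonal to $p_a$ and $p_b$ are the multiples of $p_a\times p_b$, whose square is $1-\lambda_{\bar e}^2\neq0$.

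Next, let $v\in F_D$ be incident to $j$ edges of $D_2$. Any three distinct points of a smooth conic are linearly independent, and $p_v\neq0$. So $j\leq2$, and $p_v$ lies in a linear subspace of dimension $3-j$. This subspace is not contained in $S$, so it meets $S$ in dimension at most $2-j$. Altogether,
\[
 |D_1|\leq\dim T\leq2|F_D|+|\mathcal C_D|-|D_2|,
\]
which is the required inequality.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $G$ be a Laman graph with root $\bar e$. Then $\Sph(G)=\Bez(G,\bar e)$ if and only if there is no obstruction.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:infinity}, \ref{lem:sufficient} and~\ref{lem:necessary}.
\end{proof}

Obstructions with one cluster can often be read off from an admissible orientation.

\begin{corollary}
\label{cor:single}
Let $C\subseteq V'$ be nonempty. Suppose that in some admissible orientation all neighbors of $C$ outside $C$, with at most one exception, have an edge directed into $C$. Then $\Sph(G)<\Bez(G,\bar e)$.
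\end{corollary}

\begin{proof}
In $G/\{C\}$, keep the directions of the edges of the first kind. Direct $vC$ away from $v$ if $v$ has an edge directed into $C$, and towards $v$ otherwise. This orientation shows that $\{C\}$ is an obstruction.
\end{proof}

\begin{example}
\label{ex:planar}
Start with a triangle and add three vertices $u_1,u_2,u_3$, each joined to the two ends of a different side. The result is a Laman graph with six vertices and nine edges. Let $G$ consist of two copies of it, together with three edges joining corresponding vertices $u_i$. Then $G$ is a $3$-connected planar Laman graph with $12$ vertices.

Whichever root we choose, it avoids the vertex set $C$ of one of the two original triangles. In an admissible orientation, exactly six of the nine edges incident to $C$ have their tail in $C$. The other three start at the vertices $u_i$. Since outdegrees are at most $2$, at least two of the $u_i$ have an edge directed into $C$. By Corollary~\ref{cor:single}, we have $\Sph(G)<\Bez(G,\bar e)$ for every edge $\bar e$.
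\end{example}

\section{Rooted graphs and their critical points}
\label{sec:critical}

In this section, a \emph{rooted graph} is a connected multigraph $\Gamma$ with a distinguished edge $\bar e=ab$, whose other edges are numbered $e_1,\dots,e_k$. Crapo's invariant $\beta(\Gamma)$ \cite{Cra67} is a nonnegative integer with the following properties:
\begin{itemize}
\item $\beta(\Gamma)=1$ if $\Gamma$ is a single edge that is not a loop;
\item $\beta(\Gamma)=0$ if $\Gamma$ has a loop, or has a bridge and at least two edges;
\item $\beta(\Gamma)=\beta(\Gamma\setminus e)+\beta(\Gamma/e)$ if $e$ is neither a loop nor a bridge.
\end{itemize}

\begin{definition}
Let $\Gamma$ be a rooted graph without loops. A \emph{potential} is a real function $x$ on its vertices with $x_a=0$ and $x_b=1$. For an edge $e$, we write $x_e$ for the difference of the values at its ends, taken in a fixed order. For $c\in\R^k$ we consider
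\[
 \Phi_{\Gamma,c}(x)=\sum_{i=1}^k c_i\log|x_{e_i}|,
\]
defined on the potentials for which all $x_{e_i}$ are nonzero. We call $c$ \emph{good} for $\Gamma$ if $\Phi_{\Gamma,c}$ has at least $\beta(\Gamma)$ nondegenerate critical points. If $\Gamma$ has a loop, every $c$ is considered good.
\end{definition}

By the implicit function theorem, being good is an open condition.

\begin{remark}
These critical points are well studied. They are all real when $c$ is positive \cite{Var95}, and they appear in \cite{AK17} as harmonic functions with prescribed energies. We have no control over the signs of the $c_i$, so we use weights of very different sizes instead. Degenerations of this kind are used in \cite{ABF23,AEP24}. The version below handles several weight vectors simultaneously.
\end{remark}

\begin{proposition}
\label{prop:good}
Let $\mathcal A$ be a finite set of invertible upper triangular real $k\times k$ matrices. There is $\mu\in\R^k$ such that $A\mu$ is good for $\Gamma$, for every $A\in\mathcal A$ and every rooted graph $\Gamma$ with $k$ non-root edges.
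\end{proposition}

\begin{proof}
For each $k$ there are finitely many rooted graphs up to isomorphism, so the set of suitable $\mu$ is open. We prove by induction that it is nonempty. For $k=0$, a graph without loops has a single potential, and this is a nondegenerate critical point.

Let $k\geq1$. Write $\mu=(\mu',\mu_k)$ and $e=e_k$, and let $A'$ be $A$ without its last row and column. By induction, for all $\mu'$ in a nonempty open set, every vector $c'=A'\mu'$ is good for every rooted graph with $k-1$ non-root edges.

We only need to consider graphs $\Gamma$ with $\beta(\Gamma)>0$. Such a graph has no loops or bridges, so $\Gamma\setminus e$ is connected and loopless. We claim that for general $c'$ the function $\Phi'=\Phi_{\Gamma\setminus e,c'}$ has no critical point with $x_e=0$. Let $d$ be the dimension of the space of potentials. Since $\Gamma\setminus e$ is connected, the differentials of $x_{e_1},\dots,x_{e_{k-1}}$ span a space of dimension $d$. For fixed $x$, criticality therefore imposes $d$ independent linear conditions on $c'$. The set $\{x_e=0\}$ is a hyperplane or empty. Thus the pairs $(x,c')$ in question form a semialgebraic set of dimension at most $(d-1)+(k-1-d)=k-2$, which proves the claim. As the matrices $A'$ are invertible, we can fix $\mu'$ in the open set above so that the claim applies to all $A$ and $\Gamma$.

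For $\mu_k=0$ we have $A\mu=(c',0)$. We now take $\mu_k$ small and nonzero, and find two groups of nondegenerate critical points of $\Phi_{\Gamma,A\mu}$.

First, $\Phi'$ has at least $\beta(\Gamma\setminus e)$ nondegenerate critical points. They all satisfy $x_e\neq0$, so they persist for small $\mu_k$.

Second, suppose that $\beta(\Gamma/e)>0$. Then $\Gamma/e$ has no loops, and its potentials form the hyperplane $\{x_e=0\}$. Choose affine coordinates $(x',t)$ with $t=x_e$. The restriction of $\Phi'$ to $t=0$ is $\Phi_{\Gamma/e,c'}$, which has at least $\beta(\Gamma/e)$ nondegenerate critical points. By the claim, $\partial_t\Phi'\neq0$ at each of them. Let $\widetilde\Phi$ be the sum of the first $k-1$ terms of $\Phi_{\Gamma,A\mu}$, and consider the system
\[
 \partial_{x'}\widetilde\Phi=0,\qquad t\,\partial_t\widetilde\Phi+A_{kk}\mu_k=0.
\]
For $\mu_k=0$, each of the points just mentioned is a solution. The Jacobian matrix there is block triangular with diagonal blocks $\partial_{x'}^2\Phi'$ and $\partial_t\Phi'$, so it is invertible. Hence there is a nearby simple solution for all small $\mu_k$. If $\mu_k\neq0$, the second equation forces $t\neq0$, so this solution is a nondegenerate critical point of $\Phi_{\Gamma,A\mu}$.

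The points constructed have distinct limits as $\mu_k\to0$. For small $\mu_k\neq0$ we therefore have at least $\beta(\Gamma\setminus e)+\beta(\Gamma/e)=\beta(\Gamma)$ of them. One value of $\mu_k$ serves all the finitely many pairs $(A,\Gamma)$.
\end{proof}

\section{A formula for braced quadrangulations}
\label{sec:formula}

A \emph{quadrangulation} is a simple connected plane graph $Q$ in which every face is bounded by a $4$-cycle. If it has $n$ vertices, then it has $2n-4$ edges and $n-2$ faces. It is bipartite, and we call its two classes black and white.

\begin{definition}
Choose a face $\bar f$ of $Q$, with black vertices $a$ and $b$. The graph $G$ obtained by adding the root edge $\bar e=ab$ is a \emph{braced quadrangulation}. Its \emph{black graph} $\Gamma$ is the plane multigraph on the black vertices with one edge in each face of $Q$, joining the two black vertices of that face. The root of $\Gamma$ is the edge in $\bar f$.
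\end{definition}

A simple bipartite planar graph with $n'\geq3$ vertices has at most $2n'-4$ edges, so $G$ is a Laman graph. The graph $\Gamma$ is connected and has no loops or cut vertices. Its faces correspond to the white vertices of $Q$.

We use two classical results. The admissible orientations of $Q$ are in bijection with the acyclic orientations of $\Gamma$ that have $a$ as their only source and $b$ as their only sink \cite{FOR95}. The number of the latter is $\beta(\Gamma)$ \cite{GZ83}. Consequently
\begin{equation}
\label{eq:beta}
 \Ori(G,\bar e)=\beta(\Gamma).
\end{equation}

We first study the equations that will appear in the limit of right angles. Attach real unknowns $x_u,\xi_u$ to each black vertex $u$ and $y_w,\eta_w$ to each white vertex $w$, subject to
\[
 x_a=0,\qquad x_b=1,\qquad \xi_a=\xi_b=0.
\]
Define $\Psi\colon\R^{2n-4}\to\R^{E'}$ by
\[
 \Psi(x,\xi,y,\eta)_{uw}=\xi_u+\eta_w+x_uy_w.
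\]
For $\nu\in\R^{E'}$ and a face $f$ of $Q$ with vertices $u,w,u',w'$ in positive order, $u$ being black, put
\[
 c_f(\nu)=\nu_{uw}-\nu_{u'w}+\nu_{u'w'}-\nu_{uw'}.
\]
This is the sum of $\nu$ along the boundary of $f$, with all edges directed from black to white. Hence $\sum_f c_f(\nu)=0$. Moreover, all $c_f(\nu)$ vanish if and only if $\nu_{uw}$ is the sum of a function of $u$ and a function of $w$. We regard $c(\nu)=(c_f(\nu))_{f\neq\bar f}$ as a weight vector on the non-root edges of $\Gamma$.

\begin{lemma}
\label{lem:extend}
Every critical point $x$ of $\Phi_{\Gamma,c(\nu)}$ extends to a real solution of $\Psi(x,\xi,y,\eta)=\nu$.
\end{lemma}

\begin{proof}
For each face $f=(u,w,u',w')$ other than $\bar f$, send the current $c_f(\nu)/(x_u-x_{u'})$ from $u$ to $u'$ along the corresponding edge of $\Gamma$. Criticality says that the current is conserved at every vertex other than $a$ and $b$. A suitable current on the root edge makes it conserved everywhere.

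A conserved current on a plane graph is given by the differences of a function on the faces. So there are real numbers $y_w$ such that
\[
 (x_u-x_{u'})(y_w-y_{w'})=c_f(\nu)\qquad(f\neq\bar f).
\]
The left-hand side is the value of $c_f$ on the vector $(x_uy_w)_{uw}$. Thus $c_f$ vanishes on $(\nu_{uw}-x_uy_w)_{uw}$ for all $f\neq\bar f$, and then also for $\bar f$. We conclude that $\nu_{uw}-x_uy_w=\xi_u+\eta_w$ for some $\xi$ and $\eta$.

Adding opposite constants to $\xi$ and $\eta$, we get $\xi_a=0$. Finally, with $\tau=\xi_b$, we replace $y_w$ by $y_w+\tau$ and $\xi_u$ by $\xi_u-\tau x_u$. This preserves the equations and gives $\xi_a=\xi_b=0$.
\end{proof}

A \emph{sign vector} is an element $s\in\{\pm1\}^V$ with $s_a=s_b=1$. For $\mu\in\R^{E'}$ we write $\mu^s_{uw}=s_us_w\mu_{uw}$.

\begin{lemma}
\label{lem:signs}
There is $\mu\in\R^{E'}$ such that, for every sign vector $s$, the system $\Psi=\mu^s$ has at least $\beta(\Gamma)$ simple real solutions.
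\end{lemma}

\begin{proof}
Choose a spanning tree of the dual graph of $Q$ and root it at $\bar f$. Number the other faces $f_1,\dots,f_k$ so that parents precede their children. Let $g_i$ be the edge of $Q$ dual to the tree edge between $f_i$ and its parent.

Consider vectors $\mu$ supported on $g_1,\dots,g_k$. The edge $g_j$ lies only on $f_j$ and on its parent, so
\[
 c_{f_i}(\mu^s)=\pm\mu_{g_i}+\sum_{f_j\text{ child of }f_i}\pm\mu_{g_j}.
\]
For each $s$, this linear map is upper triangular and invertible. Proposition~\ref{prop:good} gives a vector $\mu$ for which all $c(\mu^s)$ are good for $\Gamma$. This property holds on an open neighborhood of $\mu$ in the whole space $\R^{E'}$. By Sard's theorem, the neighborhood contains a vector for which, in addition, every $\mu^s$ is a regular value of $\Psi$. The statement now follows from Lemma~\ref{lem:extend}.
\end{proof}

\begin{theorem}
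\label{thm:formula}
Let $G$ be a braced quadrangulation with $n$ vertices, root $\bar e$ and black graph $\Gamma$. Then
\[
 \Sph_\R(G)=\Sph(G)=\Bez(G,\bar e)=2^{n-2}\beta(\Gamma).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:infinity} and \eqref{eq:beta}, it suffices to show $\Sph_\R(G)\geq2^{n-2}\beta(\Gamma)$. For a sign vector $s$ and a small $\varepsilon>0$, we look for realizations of the form
\[
 p_u=s_u\,(\alpha_u,\ \varepsilon^2\xi_u,\ \varepsilon x_u),\qquad
 p_w=s_w\,(\varepsilon^2\eta_w,\ \alpha_w,\ \varepsilon y_w),
\]
where $u$ is black, $w$ is white, and
\[
 \alpha_u=\sqrt{1-\varepsilon^2x_u^2-\varepsilon^4\xi_u^2},\qquad
 \alpha_w=\sqrt{1-\varepsilon^2y_w^2-\varepsilon^4\eta_w^2}.
\]
These are unit vectors. The points $p_a=(1,0,0)$ and $p_b=(\sqrt{1-\varepsilon^2},0,\varepsilon)$ depend only on $\varepsilon$. The vectors realize the labeling
\begin{equation}
\label{eq:labeling}
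 \lambda_{\bar e}=\sqrt{1-\varepsilon^2},\qquad \lambda_{uw}=\varepsilon^2\mu_{uw}\quad(uw\in E')
\end{equation}
if and only if
\[
 \alpha_w\xi_u+\alpha_u\eta_w+x_uy_w=\mu^s_{uw}\qquad(uw\in E').
\]
This system is analytic near $\varepsilon=0$, where it becomes $\Psi=\mu^s$.

Let $\mu^0$ be given by Lemma~\ref{lem:signs}. By the implicit function theorem, the system has at least $\beta(\Gamma)$ real solutions for each $s$, whenever $\varepsilon$ is small and $\mu$ is close to $\mu^0$. Since all $\alpha_v$ are positive, a realization of this form determines $s$ and $(x,\xi,y,\eta)$. We obtain $2^{n-2}\beta(\Gamma)$ distinct real realizations with the same $p_a$ and $p_b$. The labelings \eqref{eq:labeling} with $\varepsilon>0$ small and $\mu$ close to $\mu^0$ form a nonempty open subset of $\R^E$, which completes the proof.
\end{proof}

\begin{example}
If $Q$ is a $4$-cycle, then $\Gamma$ is a double edge and $\beta(\Gamma)=1$. We recover the four realizations from the Introduction. If $Q$ is the graph of the cube, then $\Gamma=K_4$ and $\beta(\Gamma)=2$. So the cube with one face diagonal has $128$ realizations on the sphere, and all of them can be real.
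\end{example}

\section{Asymptotic results}
\label{sec:asymptotic}

We apply Theorem~\ref{thm:formula} to square grids. For an even $k\geq2$, take the grid graph on $\{0,\dots,k\}^2$ and color $(i,j)$ black if $i+j$ is even. Add white vertices $\ell$ and $r$, joined to the black vertices on the left and right sides respectively. Add black vertices $a$ and $b$, joined to the white vertices on the top and bottom sides respectively. Together with the $4$-cycle $a,\ell,b,r$, this is a quadrangulation. Adding $\bar e=ab$ gives a braced quadrangulation $G_k$ with $(k+1)^2+4$ vertices.

Felsner and Zickfeld \cite{FZ08} used Lieb's solution of the square ice model to find quadrangulations with many orientations of outdegree two. We need the following form of their estimate, which is proved in the appendix.

\begin{lemma}
\label{lem:ice}
Let $\omega=(4/3)^{3/2}$. Then $\Ori(G_k,\bar e)\geq\omega^{k^2-o(k^2)}$.
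\end{lemma}

For comparison, let $\Lam(G)$ be the number of complex realizations of $G$ in the plane with general edge lengths, up to rotations and translations. By \cite[Section~2]{CGG18}, this is the number of pairs $(x,y)$ of complex potentials on $G$ satisfying
\begin{equation}
\label{eq:plane}
 x_ey_e=\lambda_e\qquad(e\in E')
\end{equation}
for general $\lambda$.

\begin{lemma}
\label{lem:plane}
Every Laman graph with $n$ vertices satisfies $\Lam(G)\leq2\cdot3^{n-3}$.
\end{lemma}

\begin{proof}
The vectors $(x_e)_{e\in E'}$ form an affine space $L$ of dimension $n-2$. Let $\overline L$ be its closure in $(\p^1)^{E'}$, as in \cite{AB16}. For $D\subseteq E'$ with $|D|=n-2$, the projection $L\to\C^D$ is bijective if $D$ is a spanning tree of $G/\bar e$, and it is not dominant otherwise. The corresponding multidegree of $\overline L$ is therefore $1$ or $0$, respectively.

Each equation \eqref{eq:plane} has degree one in $x_e$ and in $y_e$. The solutions are simple, so they persist when the equations are perturbed to general ones of the same degrees. Their number is thus at most the intersection number on $\overline L\times\overline L$. By the previous paragraph, this number is $P(G/\bar e)$, where $P(M)$ counts the ordered partitions of the edges of a multigraph $M$ into two spanning trees.

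It remains to show that $P(M)\leq2\cdot3^{N-2}$ if $M$ has $N\geq2$ vertices. This is clear for $N=2$. If $N>2$ and $P(M)>0$, then $M$ has $2N-2$ edges and no loops, and all degrees are at least $2$. So some vertex $v$ has degree $2$ or $3$. If the degree is $2$, then $P(M)=2P(M-v)$. If it is $3$, then one of the trees contains two of the edges at $v$. Replace these two edges by a single edge between their other ends, and delete $v$ together with its third edge. This gives a partition of one of three multigraphs on $N-1$ vertices, and the original partition can be recovered from it. In both cases the bound follows by induction.
\end{proof}

\begin{theorem}
\label{thm:growth}
Let the maxima below range over all Laman graphs with $n$ vertices. Then
\[
 \max_G\Sph_\R(G)\geq\Bigl(\frac{16}{3\sqrt3}\Bigr)^{n-o(n)}.
\]
In particular, for all sufficiently large $n$,
\[
 \max_G\Sph_\R(G)\geq3.079^n\geq1.026^n\max_G\Lam(G).
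\]
\end{theorem}

\begin{proof}
Let $k$ be the largest even number with $(k+1)^2+4\leq n$, so that $k^2=n-O(\sqrt n)$. Theorem~\ref{thm:formula} and Lemma~\ref{lem:ice} give $\Sph_\R(G_k)\geq(2\omega)^{n-o(n)}$, and $2\omega=16/(3\sqrt3)$. To reach exactly $n$ vertices, add new vertices joined to $a$ and $b$, with labels close to $0$. Each of them has two real positions, so the count does not decrease. The second statement follows from Lemma~\ref{lem:plane}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:ice}}

We index the unit squares of the plane by their lower left corners. A \emph{height function} assigns integers to squares so that squares with a common side receive values differing by exactly $1$. Direct each edge of $\Z^2$ so that the higher square is on its left. Then every vertex has outdegree $2$. Conversely, an orientation with all outdegrees equal to $2$ determines a height function on any rectangle of squares, up to a constant.

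Let $\varphi_0(i,j)$ be $0$ if $i+j$ is even and $-1$ otherwise. In its orientation, the edges leaving a black vertex are horizontal and those leaving a white vertex are vertical. Let $N_k$ be the number of height functions on $\Z^2$ that agree with $\varphi_0$ outside $\{0,\dots,k-1\}^2$.

For any such function, the edges with exactly one endpoint in the grid $\{0,\dots,k\}^2$ are directed as they are for $\varphi_0$. The outgoing ones start at the black vertices of the left and right sides and at the white vertices of the top and bottom sides. Redirect them to $\ell,r,a,b$, discard the incoming ones, and direct the outer $4$-cycle towards $a$ and $b$. The result is an admissible orientation of $G_k$, and it determines the height function. Hence $\Ori(G_k,\bar e)\geq N_k$.

Lieb \cite{Lie67} proved that the number of orientations of a toroidal square grid with all outdegrees $2$, raised to the inverse of the number of vertices, tends to $\omega$ as the even side lengths tend to infinity. Fix an even $m$. Let $T_m$ be the number of height functions on $\{0,\dots,m-1\}^2$ that vanish at $(0,0)$. Cut a large torus into blocks of $m\times m$ squares. The edges inside a block can be directed in at most $T_m$ ways, and there are $2m$ further edges per block. Therefore
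\[
 \omega^{m^2}\leq4^m\,T_m.
\]
The values on the boundary squares of a block can be chosen in at most $2^{4m}$ ways. So there is a set $\mathcal H$ of at least $\omega^{m^2}64^{-m}$ height functions on the block, all with the same boundary values.

Let $M=\lfloor(k-4m-1)/(m-1)\rfloor$. Form a box $B$ of side $M(m-1)+1$ from $M^2$ blocks, where adjacent blocks overlap in one row or column and are mirror images in it. The blocks can be filled independently with reflected elements of $\mathcal H$. This gives $|\mathcal H|^{M^2}$ height functions $\varphi$ on $B$. Place $B$ with its corner at $(2m,2m)$. Then $|\varphi|\leq2m$ and $\varphi(i,j)\equiv i+j\pmod 2$.

Define $\varphi=\varphi_0$ outside $\{0,\dots,k-1\}^2$. These squares have $\ell^1$-distance at least $2m+1$ from $B$, so $\varphi$ is $1$-Lipschitz on its domain. The formula
\[
 z\longmapsto\min_{z'}\bigl(\varphi(z')+\|z-z'\|_1\bigr),
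\]
with $z'$ ranging over the domain, extends $\varphi$ to a $1$-Lipschitz function on $\Z^2$ with the same parity rule. The extension is thus a height function, and $N_k\geq|\mathcal H|^{M^2}$. It follows that
\[
 \liminf_{k\to\infty}N_k^{1/k^2}\geq\bigl(\omega^{m^2}64^{-m}\bigr)^{1/(m-1)^2}.
\]
The right-hand side tends to $\omega$ as $m\to\infty$. \qed

\end{document}
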